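# Schur functors of arbitrary degree on modules for $\mathrm{SL}_2(\mathbb F_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime and $V$ an indecomposable module for $\mathrm{SL}_2(\mathbb F_p)$ in characteristic $p$. For $|\nu|<p$, Turek determined when the Schur module $\nabla^\nu V$ is projective and when it is stably irreducible. We remove the restriction on $\nu$ from both classifications, and we determine every non-projective summand of $\nabla^\nu V$, with its multiplicity, in terms of ribbon tableaux. The results cover $\nabla^\nu\operatorname{Sym}^lE$ for all $\nu$ and all $l$. They also give the Jordan form of a generic element of order $p$ on every Weyl module for $\mathrm{GL}_d$, with no bound on $d$.

## 1. Introduction

Let $p$ be an odd prime, $k$ a field of characteristic $p$, and $E$ the natural module of $G=\mathrm{SL}_2(\mathbb F_p)$. Our statements are unaffected by extending scalars, so we take $k$ algebraically closed. Modules are finite-dimensional.

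We write $M\simeq M'$ if $M$ and $M'$ are isomorphic up to projective summands. A module is *stably irreducible* if it has exactly one non-projective indecomposable summand and this summand is irreducible. The Schur functor $\nabla^\nu$ is normalised by $\nabla^{(n)}=\operatorname{Sym}^n$, and $\Delta^\nu A=(\nabla^\nu A^*)^*$ is the Weyl functor.

### 1.1. Previous results

* **Degree less than $p$.** For $|\nu|<p$ and $V$ non-projective indecomposable, Turek [T, Theorems 1.2, 1.5–1.7] classified the projective and the stably irreducible modules $\nabla^\nu V$. See also [Be, §2.9] for the cyclic group of order $p$.
* **One row or one column.** Symmetric and exterior powers of arbitrary degree were treated by Almkvist–Fossum [AF], Kouwenhoven [K] and Hughes–Kemper [HK].
* **Dimension less than $p$.** For $d<p$, Baine–Fell–Romanov–Sherman–Williamson [BFRSW, Theorem A and §3] reduce the Jordan form of a regular unipotent element on any Weyl module for $\mathrm{SL}_d$ to the fundamental alcove. Gruber [Gr] has closely related results.
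* **The Lie algebra.** The support variety of $\nabla^\nu(k^d)$ for the first Frobenius kernel is known in all characteristics [J1, NPV].

I know of no earlier decomposition for general $\nu$ when $|\nu|\ge p$ and $\dim V>p$. In this range $\nabla^\nu$ need not be a summand of a tensor power, and it need not respect $\simeq$. For example, $\operatorname{Sym}^{p-1}E$ is projective, but its $p$th exterior power is $k$.

### 1.2. Notation

**Modules.** Let $x,y$ be the standard basis of $E$, and define $g\in G$ by $gx=x+y$, $gy=y$. Put $P=\langle g\rangle$ and $N=PT$, where $T$ is the diagonal subgroup. Let $\chi$ be the character of $N/P$ by which $T$ acts on $x$. Write $M(a)=M\otimes\chi^a$ for $a\in\mathbb Z/(p-1)$.

Put $J_s=\operatorname{Sym}^{s-1}E|_N$ for $1\le s\le p$, and $J_0=0$. The following facts are standard; see [T, §2.2].

* The indecomposable $kN$-modules are the $J_s(a)$ with $1\le s\le p$. They are uniserial and determined by their socle and dimension. They are projective exactly when $s=p$.
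* Modulo projectives, restriction is a bijection between the non-projective indecomposables of $G$ and of $N$. The irreducible ones for $G$ correspond to $J_1,\dots,J_{p-1}$.

Thus a $kG$-module $V$ has at most one non-projective indecomposable summand exactly when
$$V|_N\cong J_r(a_0)\oplus J_p(a_1)\oplus\dots\oplus J_p(a_m),\qquad d=\dim V=mp+r,\quad 0\le r<p. \tag{1}$$
This includes every indecomposable module. It also includes every $\operatorname{Sym}^{d-1}E$, for which (see §2)
$$a_0=m,\qquad a_i=2i-1-d\quad(1\le i\le m). \tag{2}$$
In particular, the modules $\operatorname{Sym}^{pa+s-1}E$ with $0\le a\le p-2$ and $1\le s\le p-1$ represent, up to $\simeq$, each non-projective indecomposable exactly once.

**The abacus.** If $\ell(\nu)\le d$, the $d$ *beads* of $\nu$ are the integers $\nu_i+d-i$ for $1\le i\le d$. *Runner* $c$ is the residue class $c$ modulo $p$. Let $n_c$ be the number of beads on it, and $\nu^{(c)}$ the corresponding component of the $p$-quotient.

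Let $\gamma$ be the $p$-core of $\nu$. Let $\varepsilon(\nu)$ be the $p$-sign, that is, the product of $(-1)^{\text{leg length}}$ over the rim $p$-hooks removed in reaching $\gamma$.

For $d=mp+r$ as above, call $\nu$ *balanced* if
$$\ell(\nu)\le d,\qquad \ell(\gamma)\le r,\qquad \gamma_1\le p-r.$$
Given the first condition, the other two say that every $n_c$ is $m$ or $m+1$.

**Ribbon tableaux.** For partitions $\lambda,\mu$, choose $n\ge\lambda_1,\mu_1$ and put
$$u_i=\lambda'_i+n-i,\qquad v_i=\mu'_i+n-i\qquad(1\le i\le n).$$
Call $\lambda/\mu$ a *strip* if $u$ is a rearrangement of $v+p\mathbf 1_I$ for some $I\subseteq\{1,\dots,n\}$, where $\mathbf 1_I$ is the indicator vector. The set $I$ is unique, because $(q^p-1)\sum_{i\in I}q^{v_i}=\sum_i(q^{u_i}-q^{v_i})$. Put
$$\operatorname{inv}(\lambda/\mu)=\#\{(i,j): i\in I,\ j\notin I,\ v_i<v_j<v_i+p\}.$$
This is the length of the permutation that sorts $v+p\mathbf 1_I$ into decreasing order. Neither notion depends on $n$. Strips are the horizontal $p$-ribbon strips of [LLT], and inv is a renormalisation of their spin.

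Let $\mathcal T$ be the set of chains $\mathbf t=(\mu^0\subseteq\mu^1\subseteq\dots\subseteq\mu^m=\nu)$ such that $\ell(\mu^0)\le r$ and every $\mu^i/\mu^{i-1}$ is a strip. Put
$$L_r(\mu)=\sum_{1\le i<j\le r}\Big\lfloor\frac{\mu_i-\mu_j+j-i}{p}\Big\rfloor,$$
and define $w(\mathbf t)\in\{0,\dots,p-2\}$ by
$$w(\mathbf t)\equiv a_0|\mu^0|+L_r(\mu^0)+\sum_{i=1}^m\Big(a_i|\mu^i/\mu^{i-1}|+\operatorname{inv}(\mu^i/\mu^{i-1})\Big)\pmod{p-1}.$$

Finally, let $\zeta\in\mathbb C$ be a primitive $p$th root of unity and put $[s]=(\zeta^s-\zeta^{-s})/(\zeta-\zeta^{-1})$. Schur functions are written $\mathsf s_\lambda$.

### 1.3. Results

**Theorem A (decomposition).** *Let $V$ be as in (1) and let $\nu$ be any partition. Then $\nabla^\nu V$ is projective if and only if $\nu$ is not balanced.*

*If $\nu$ is balanced, there are unique integers $b_1,\dots,b_{p-1}\ge0$, supported on indices of a single parity, such that*
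$$\sum_s b_s[s]=\varepsilon(\nu)\prod_{1\le i<j\le r}\frac{[\gamma_i-\gamma_j+j-i]}{[j-i]}.$$
*With these multiplicities,*
$$\nabla^\nu V\simeq\bigoplus_{\mathbf t\in\mathcal T}\ \bigoplus_{s=1}^{p-1}\big(\operatorname{Sym}^{p\,w(\mathbf t)+s-1}E\big)^{\oplus b_s},\qquad\text{and}\qquad|\mathcal T|=\prod_{c\in\mathbb Z/p}\mathsf s_{\nu^{(c)}}(1^{n_c}).$$

The projective summands are then determined by the Brauer character.

An *arc* is a set of cyclically consecutive elements of $\mathbb Z/p$.

**Theorem B (stable irreducibility).** *Let $V$ be as in (1) and let $\nu$ be any partition. Then $\nabla^\nu V$ has exactly one non-projective indecomposable summand if and only if $\nu$ is balanced and both of the following hold.*

1. *On each runner, the beads of $\nu$ occupy consecutive positions.*
2. *Either the set $R=\{c:n_c=m+1\}$ is empty or an arc, or it has two maximal arcs and at least two of the four maximal arcs of $R$ and its complement are singletons.*

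*In that case $\mathcal T$ has a single element $\mathbf t$. The beads of $\mu^{i-1}$ are obtained from the $r+ip$ beads of $\mu^i$ by deleting the largest bead on each runner. The module $\nabla^\nu V$ is stably irreducible if and only if, in addition, $w(\mathbf t)=0$.*

If $|\nu|<p$ and $\nu$ is balanced, then $\gamma=\nu$, there is one chain, and $w\equiv a_0|\nu|$. In this range Theorems A and B recover the four classification theorems of [T].

**Example.** Let $p=5$ and $V=\operatorname{Sym}^6E$, so that $V|_N=J_2(1)\oplus J_5(2)$.

* For $\nu=(4,1)$ there are two chains, with $\mu^0=\varnothing$ and $\mu^0=\nu$. Both have $w=1$, and $\varepsilon(\nu)=-1=[4]$. Hence $\nabla^{(4,1)}V\simeq(\operatorname{Sym}^8E)^{\oplus2}$.
* For $\nu=(3,1,1)$ there is one chain. It has $w=0$, and $\varepsilon(\nu)=1$. Hence $\nabla^{(3,1,1)}V\simeq k$.

The unipotent class of Jordan type $(p^m,r)$ is dense in $\{u\in\mathrm{GL}_d(k):u^p=1\}$. Its action has a simple description.

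**Theorem C (generic Jordan form).** *Let $u\in\mathrm{GL}_d(k)$ be unipotent of type $(p^m,r)$, with $0\le r<p$. For $i\in\mathbb Z/p$, let $K_i$ be the number of semistandard tableaux of shape $\nu$ with entries in $\{1,\dots,d\}$ whose sum is congruent to $i$. Then, for $1\le j\le p$, the number of Jordan blocks of $u$ of size at least $j$ on $\nabla^\nu(k^d)$, and on $\Delta^\nu(k^d)$, is the $j$th largest of the $K_i$.*

When $V$ has several non-projective summands we do not obtain a decomposition, but we still decide projectivity.

**Theorem D (arbitrary modules).** *Let $V$ be any $kG$-module, of dimension $d$, and let $\tau$ be the Jordan type of $g$ on $V$. Let $\ell(\nu)\le d$ and put $\pi_j=\#\{c:n_c\ge j\}$. Then $\nabla^\nu V$ is non-projective if and only if $\tau\trianglelefteq\pi$ in the dominance order.*

To prove Theorem A, we filter $\nabla^\nu V$ according to the summands in (1). The summand $J_r$ is handled by a known wall-crossing argument (§4). The two main new steps are the computation of skew Schur functors on $J_p$ (§5) and the proof that the filtration splits (§6).

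## 2. Preliminaries

**Symmetric powers.** The polynomial $f=x^p-xy^{p-1}$ is fixed by $P$ and has $T$-weight $\chi$. For $d\ge p$, division by $f$ gives
$$\operatorname{Sym}^{d-1}E=f\cdot\operatorname{Sym}^{d-p-1}E\ \oplus\ y^{d-p}\operatorname{Sym}^{p-1}E.$$
Over $N$ this is $(\operatorname{Sym}^{d-p-1}E)(1)\oplus J_p(1-d)$. Induction gives (2).

For $1\le s<p$, the submodule $y^{p-s}\operatorname{Sym}^{s-1}E\cong J_s(s-p)$ of $J_p$ has quotient $J_{p-s}(s)$. So the Heller operator $\Omega$ satisfies
$$\Omega^{-1}J_s\cong J_{p-s}(1). \tag{3}$$

**Pure modules.** Call $\bigoplus_{s=1}^{p-1}J_s^{\oplus b_s}$ *pure* if all $s$ with $b_s\ne0$ have the same parity. The numbers $[1],[3],\dots,[p-2]$ are linearly independent over $\mathbb Q$, and $[p-s]=-[s]$. Hence a pure module is determined by $\xi=\sum b_s[s]$. We denote it by $X(\xi)$ when it exists. By (3),
$$X(\xi)\otimes\Omega^{-j}k\simeq X\big((-1)^j\xi\big)(j). \tag{4}$$

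For $0\le s\le p$, put $Z_s=\{\zeta^{s-1},\zeta^{s-3},\dots,\zeta^{1-s}\}$. This set has $s$ elements, and their sum is $[s]$. If $\ell(\mu)\le r<p$ and $\mu$ has $p$-core $\gamma$, the bialternant formula gives
$$\mathsf s_\mu(Z_r)=\prod_{1\le i<j\le r}\frac{[\mu_i-\mu_j+j-i]}{[j-i]}=\varepsilon(\mu)\,\mathsf s_\gamma(Z_r). \tag{5}$$
For the second equality, lowering a bead by $p$ leaves its row of the alternant unchanged, and reordering the rows contributes $(-1)^{\text{leg length}}$.

**Lemma 1.** *If $\lambda/\mu$ is not a strip, then $\mathsf s_{\lambda/\mu}(Z_p)=0$. If it is a strip, then $\lambda$ and $\mu$ have the same $p$-core, and*
$$\mathsf s_{\lambda/\mu}(Z_p)=(-1)^{\operatorname{inv}(\lambda/\mu)}=\varepsilon(\lambda)\varepsilon(\mu).$$

This is classical and goes back to Littlewood; compare [M, I.5, Example 24].

*Proof.* We have $\mathsf s_{\lambda/\mu}=\det(\mathsf e_{u_i-v_j})$. At $Z_p$, the elementary symmetric functions satisfy $\mathsf e_0=\mathsf e_p=1$, and all others vanish. Since $I$ is unique, the determinant has one nonzero term, equal to $(-1)^{\operatorname{inv}}$, for a strip. Otherwise it has none.

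For a strip, raise the beads $v_i$ with $i\in I$ by $p$ one at a time, largest first. This adds rim $p$-hooks to $\mu'$ with total leg length $\operatorname{inv}(\lambda/\mu)$. The arm and leg lengths of a $p$-hook have the same parity, because $p$ is odd. The remaining assertions follow. ∎

**Lemma 2.** *If $\nu$ is balanced, then $|\mathcal T|=\prod_c\mathsf s_{\nu^{(c)}}(1^{n_c})$.*

*Proof.* Display all subpartitions of $\nu$ with $d$ beads. The empty positions of $\mu$ are the numbers $d-1+i-\mu'_i$ for $i\ge1$ [M, I.(1.7)]. So $\lambda/\mu$ is a strip exactly when $\lambda$ arises from $\mu$ by lowering each empty position by $0$ or $p$. Equivalently, the cores agree and every $\lambda^{(c)}/\mu^{(c)}$ is an ordinary horizontal strip.

The condition $\ell(\mu^0)\le r$ says that positions $0,\dots,mp-1$ are occupied. Equivalently, each $(\mu^0)^{(c)}$ has at most $n_c-m\in\{0,1\}$ rows. Thus a chain in $\mathcal T$ amounts to a semistandard tableau of shape $\nu^{(c)}$ in $n_c$ letters for each $c$. ∎

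## 3. Proof of Theorem D

A $kG$-module $M$ is projective if and only if it is free over $P$. This holds if and only if $(g-1)^{p-1}$ has the largest possible rank, $\dim M/p$.

**Suppose $\tau\not\trianglelefteq\pi$.** We use the following result of [J1] and [NPV, Theorem 6.2.1], stated through the rank variety description of [FP]:

> If $e\in\mathfrak{gl}_d$ satisfies $e^p=0$ and its Jordan type is not dominated by $\pi$, then $\nabla^\nu(k^d)$ is free over $k[e]/(e^p)$.

Indeed, the support variety is the closure of the Richardson orbit for the Levi subgroup $\prod_c\mathrm{GL}_{n_c}$, and this orbit has type $\pi$.

Only $V|_P$ matters, so replace $V$ by the rational $\mathrm{SL}_2$-module $\bigoplus_i\operatorname{Sym}^{\tau_i-1}E$. The element $e=y\,\partial/\partial x$ of $\mathfrak{sl}_2$ has type $\tau$ on $V$, so it acts freely on $M=\nabla^\nu V$.

The operator $e$ lowers weights by $2$, and $g-1$ equals $e$ plus operators that lower weights further. Therefore
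$$\operatorname{rank}(g-1)^{p-1}\ge\operatorname{rank}e^{p-1}=\dim M/p,$$
and $M$ is projective. This comparison is a simple case of that in [LN].

**Suppose $\tau\trianglelefteq\pi$.** The unipotent class of type $\tau$ lies in the closure of the class of type $\pi$. By semicontinuity of rank, it suffices to show that $\nabla^\nu(k^d)$ is not free over $P$ when $g$ acts on $k^d$ with type $\pi=(\pi_1,\dots,\pi_h)$.

The torus that scales the $h$ Jordan blocks commutes with $g$. If the module were free, every weight space of this torus would have dimension divisible by $p$. Its character $\Phi(z_1,\dots,z_h)$, which is $\mathsf s_\nu$ with $z_i$ repeated $\pi_i$ times, would then vanish modulo $p$.

Apply Laplace expansion to the alternant of $\nu$, with the variables in groups of sizes $\pi_i$. Divide by the Vandermonde determinant of each group and specialise. This gives
$$\Phi\cdot\prod_{i<j}(z_i-z_j)^{\pi_i\pi_j}=\sum_{(A_1,\dots,A_h)}\pm\prod_i\omega(A_i)\,z_i^{\,\sum_{b\in A_i}b-\binom{\pi_i}2}.$$
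The sum is over ordered partitions of the set of beads with $|A_i|=\pi_i$, and $\omega(A)$ is the integer
$$\omega(A)=\frac{\prod_{b>b'\text{ in }A}(b-b')}{1!\,2!\cdots(|A|-1)!}.$$

Since $\pi_i\le p$, a term is nonzero modulo $p$ exactly when each $A_i$ has its beads on distinct runners. By induction on $i$, this means that $A_i$ contains one bead from each runner with $n_c\ge i$.

Among these terms, the lexicographically largest monomial occurs exactly once, namely when $A_i$ takes the $i$th largest bead on each such runner. Hence $\Phi\not\equiv0\pmod p$. ∎

## 4. The non-projective block

The next proposition is the wall-crossing argument of [BFRSW] and [Gr], with the action of $T$ recorded.

**Proposition 3.** *If $0\le r<p$ and $\ell(\mu)\le r$, then $X(\mathsf s_\mu(Z_r))$ exists and*
$$\nabla^\mu J_r\simeq X\big(\mathsf s_\mu(Z_r)\big)\big(L_r(\mu)\big).$$

*Proof.* This is clear for $r\le1$, so let $r\ge2$. Regard $\mu$ as a weight of $\mathrm{SL}_r$, and restrict along $\operatorname{Sym}^{r-1}:\mathrm{SL}_2\to\mathrm{SL}_r$.

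Suppose first that $\mu$ is $p$-singular, meaning that two of its $r$ beads share a runner. Then $\nabla^\mu J_r$ is projective by Theorem D, and $\mathsf s_\mu(Z_r)=0$ by (5).

Otherwise, $L_r(\mu)$ is the number of reflecting hyperplanes separating $\mu$ from the fundamental alcove. We argue by induction on this number.

*The case $L_r(\mu)=0$.* Here $\nabla(\mu)$ is a simple tilting module, so it is a summand of $\bigotimes_j\bigwedge^{\mu'_j}k^r$. Since $r<p$, its restriction to $\mathrm{SL}_2$ is a summand of $E^{\otimes(r-1)|\mu|}$. It is therefore a sum of indecomposable tilting modules whose highest weights $j$ all have the same parity.

For $j\le p-2$, such a summand is $\operatorname{Sym}^jE$, and its character at $\zeta$ is $[j+1]$. For $j\ge p-1$, it is a summand of $\operatorname{Sym}^{p-1}E\otimes E^{\otimes(j-p+1)}$. It is then projective over $G$, and it is graded free over $k[e]/(e^p)$, so its character vanishes at $\zeta$. The whole module has character $\mathsf s_\mu(Z_r)$ at $\zeta$, which proves this case.

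*The case $L_r(\mu)>0$.* Reflect $\mu$ in a wall of its alcove that separates it from the fundamental alcove. The result $\bar\mu$ is dominant, and $L_r(\bar\mu)=L_r(\mu)-1$. The reflection interchanges two beads modulo $p$, so $\mathsf s_{\bar\mu}(Z_r)=-\mathsf s_\mu(Z_r)$.

Translation out of the wall [J2, II.7.19] gives an exact sequence
$$0\to\nabla(\bar\mu)\to Q\to\nabla(\mu)\to0.$$
Here $Q$ is a summand of $\nabla(\kappa)\otimes M$ for some module $M$ and some dominant $p$-singular weight $\kappa$. By the singular case, $Q$ is projective over $N$. Thus $\nabla^\mu J_r\simeq\Omega^{-1}\nabla^{\bar\mu}J_r$, and (4) completes the induction. ∎

## 5. A projective block

Let $W=k^n$, with $n$ at least the size of every partition considered, and put $H=\mathrm{GL}(W)$. In this section, $\nabla(\lambda)=\nabla^\lambda W$ and $\Delta(\lambda)=\Delta^\lambda W$. We use three standard facts.

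* The group $\operatorname{Ext}^i_H(\Delta(\lambda),\nabla(\mu))$ is $k$ if $i=0$ and $\lambda=\mu$, and is zero otherwise [J2, II.4.13].
* Tensor products of modules with good filtrations have good filtrations [J2, II.4.21].
* The module $\bigwedge^t(A\otimes W)$ has a natural filtration with factors $\Delta^\mu A\otimes\nabla(\mu')$, one for each $\mu\vdash t$ [ABW, Theorem III.2.4].

Following the exterior form of Howe duality (compare [D2]), put $t=|\lambda|-|\mu|$ and define
$$D_{\lambda/\mu}(A)=\operatorname{Hom}_H\Big(\Delta(\lambda'),\ \nabla(\mu')\otimes\textstyle\bigwedge^t(A\otimes W)\Big),\qquad F_{\lambda/\mu}(A)=D_{\lambda/\mu}(A^*)^*.$$
The three facts show that $D_{\lambda/\varnothing}=\Delta^\lambda$. They also show that $D_{\lambda/\mu}$ and $F_{\lambda/\mu}$ have character
$$\sum_\kappa\langle\mathsf s_{\lambda'},\mathsf s_{\mu'}\mathsf s_{\kappa'}\rangle\,\mathsf s_\kappa=\mathsf s_{\lambda/\mu}.$$

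Now filter the first factor in
$$\textstyle\bigwedge((A\oplus A')\otimes W)=\bigwedge(A\otimes W)\otimes\bigwedge(A'\otimes W).$$
Apply $\operatorname{Hom}_H(\Delta(\lambda'),-)$, which is exact on modules with good filtrations, and dualise. We obtain a natural filtration
$$\nabla^\lambda(A\oplus A')\quad\text{with factors}\quad\nabla^\mu A\otimes F_{\lambda/\mu}(A'),\qquad\mu\subseteq\lambda. \tag{6}$$

The next lemma rests on the observation that all the weights involved lie in the range where Bott's theorem holds in characteristic $p$. Related Ext groups are studied in [C]. A superscript $(1)$ denotes the Frobenius twist.

**Lemma 4.** *Let $|\lambda|-|\mu|=ph$. Then*
$$\operatorname{Ext}^i_H\Big(\Delta(\lambda'),\ \nabla(\mu')\otimes\big(\textstyle\bigwedge^hW\big)^{(1)}\Big)$$
*is $k$ if $\lambda/\mu$ is a strip and $i=\operatorname{inv}(\lambda/\mu)$. It is zero otherwise.*

*Proof.* Let $B$ be the negative Borel subgroup of $H$, and put $\rho=(n-1,\dots,0)$. For a $B$-module $U$ there is a spectral sequence [J2, I.4.5]
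$$\operatorname{Ext}^i_H\big(\Delta(\lambda'),R^j\operatorname{ind}_B^HU\big)\Longrightarrow\operatorname{Ext}^{i+j}_B(\Delta(\lambda'),U).$$
Take $U=k_{\mu'}\otimes(\bigwedge^hW)^{(1)}$. By Kempf vanishing and the tensor identity, the group in the lemma is $\operatorname{Ext}^i_B(\Delta(\lambda'),U)$.

The composition factors of $U$ are the characters $\eta=\mu'+p\mathbf 1_I$ with $|I|=h$, each occurring once. Since $v$ is strictly decreasing, the sequence $z=\eta+\rho=v+p\mathbf 1_I$ satisfies
$$z_b-z_a<p\qquad\text{for all }a<b. \tag{7}$$

By [J2, II.5.4], the following two rules hold for any weight $\eta$, with $z=\eta+\rho$.

* If $z_a=z_{a+1}$, then $R^j\operatorname{ind}k_\eta=0$ for all $j$.
* If $0<z_{a+1}-z_a<p$, then $R^j\operatorname{ind}k_\eta\cong R^{j-1}\operatorname{ind}k_{\bar\eta}$, where $\bar\eta+\rho$ is obtained by interchanging these two entries.

Such an interchange preserves (7), so we can sort $z$ using these rules. If $z$ has a repeated entry, all $R^j\operatorname{ind}k_\eta$ vanish. Otherwise, by Kempf vanishing, only one is nonzero. It is $\nabla(z^+-\rho)$, where $z^+$ is the decreasing rearrangement of $z$, and its degree is the length of the sorting permutation.

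Consequently $\operatorname{Ext}^*_B(\Delta(\lambda'),k_\eta)$ vanishes unless $z^+=u$. In that case it is $k$, in degree $\operatorname{inv}(\lambda/\mu)$. At most one set $I$ has $z^+=u$, and the lemma follows. ∎

**Proposition 5.** *If $\lambda/\mu$ is a strip, then $F_{\lambda/\mu}(J_p)\simeq\Omega^{-\operatorname{inv}(\lambda/\mu)}k$ as $kN$-modules. Otherwise $F_{\lambda/\mu}(J_p)$ is projective.*

*Proof.* The module $J_p$ is the projective cover of $k$, so it is the permutation module on $N/T$. In particular it is self-dual. It therefore suffices to show that $D=D_{\lambda/\mu}(J_p)$ satisfies $D\simeq\Omega^{\operatorname{inv}(\lambda/\mu)}k$ for a strip, and $D\simeq0$ otherwise.

*Step 1: the Tate cohomology of $M=\bigwedge^t(J_p\otimes W)$.* This is the classical computation for a $p$th tensor power. Identify $N/T$ with $\mathbb F_p$. Then $P$ acts by translations and $T$ by multiplication by squares, so $N$ acts by even permutations.

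We have $J_p\otimes W=W^{\oplus p}$. For homogeneous $z\in\bigwedge W$, let $\delta(z)$ be the exterior product of the $p$ copies of $z$, one from each summand. It is fixed by $N$, because the permutations are even.

The group $N$ permutes the monomial basis of $M$ up to sign. The monomials $\delta(z)$, where $z$ is a monomial of $\bigwedge^{t/p}W$, span a summand with trivial action. Here $\bigwedge^{t/p}W$ means $0$ if $p\nmid t$. The remaining monomials span a projective summand, since $P$ permutes their lines freely. So $\widehat H^0(N,M)$ has the classes of the monomials $\delta(z)$ as a basis.

For monomials $z_i$ and scalars $\alpha_i$, the class of $\delta(\sum\alpha_iz_i)$ is that of $\sum\alpha_i^p\delta(z_i)$. Since $\delta$ commutes with $H$, it follows that $\widehat H^0(N,M)\cong(\bigwedge^{t/p}W)^{(1)}$ as $H$-modules.

The cup product $\widehat H^j(N,k(a))\otimes\widehat H^0(N,M)\to\widehat H^j(N,M(a))$ is natural in $M$. It is bijective for trivial modules and for projective modules. Hence, for all $a$ and $j$, there is an isomorphism of $H$-modules
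$$\widehat H^j(N,M(a))\cong\widehat H^j(N,k(a))\otimes\big(\textstyle\bigwedge^{t/p}W\big)^{(1)}. \tag{8}$$

*Step 2: a spectral sequence.* Let $Q_\bullet$ be a complete resolution of $k$ by finitely generated free $kN$-modules, and put
$$C^\bullet=\operatorname{Hom}_N\big(Q_\bullet,\nabla(\mu')\otimes M(a)\big).$$
Each $C^j$ is a polynomial $H$-module of degree $|\lambda|$ with a good filtration. The complex $\operatorname{Hom}_H(\Delta(\lambda'),C^\bullet)$ computes $\widehat H^*(N,D(a))$.

The Schur algebra $S(n,|\lambda|)$ has finite global dimension, and its Ext groups agree with those of $H$ [D1]. Take a finite projective resolution of $\Delta(\lambda')$ over this algebra, and form the double complex of homomorphisms into $C^\bullet$. It has finitely many columns, so both of its spectral sequences converge.

One of them collapses, because the $C^j$ have good filtrations. By (8), the other is
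$$E_2^{ij}=\operatorname{Ext}^i_H\Big(\Delta(\lambda'),\nabla(\mu')\otimes\big(\textstyle\bigwedge^{t/p}W\big)^{(1)}\Big)\otimes\widehat H^j(N,k(a))\ \Longrightarrow\ \widehat H^{i+j}(N,D(a)).$$

*Step 3: identifying $D$.* The norm element of $kN$ annihilates every non-projective indecomposable module. Hence $\dim\widehat H^0(N,D(a))$ is the number of non-projective indecomposable summands of $D$ with socle $k(-a)$.

If $\lambda/\mu$ is not a strip, then $E_2=0$ by Lemma 4, so $D$ is projective.

If it is a strip, only the column $i=\operatorname{inv}(\lambda/\mu)$ can be nonzero. Thus, for every $a$,
$$\widehat H^0(N,D(a))\cong\widehat H^{-i}(N,k(a))\cong\widehat H^0\big(N,(\Omega^ik)(a)\big).$$
So $D$ has exactly one non-projective indecomposable summand, and this summand has the same socle as $\Omega^ik$.

Reducing Lemma 1 modulo $1-\zeta$ gives
$$\dim D=\mathsf s_{\lambda/\mu}(1^p)\equiv(-1)^i\equiv\dim\Omega^ik\pmod p.$$
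The summand and $\Omega^ik$ both have dimension less than $p$, so their dimensions are equal. They are therefore isomorphic. ∎

## 6. Splitting the filtration

The factors of our filtration can have nonzero extension groups between them. We show that the extensions which occur are split by lifting $g$ to characteristic zero. *Reduction* refers to the homomorphism $\mathbb Z[\zeta]\to k$ with $\zeta\mapsto1$.

**Lemma 6.** *Let $M$ be a $kN$-module with a filtration by submodules. Let $s_1,\dots,s_h$ be the sizes of the Jordan blocks of $g$ on $\operatorname{gr}M$. Assume that:*

1. *the $s_i$ that are smaller than $p$ all have the same parity;*
2. *in some basis, the matrix of $g$ on $M$ is the reduction of a matrix $\tilde g$ over $\mathbb Z[\zeta]$ with $\tilde g^{\,p}=1$ and $\operatorname{tr}\tilde g=\sum_i[s_i]$.*

*Then $M\cong\operatorname{gr}M$ as $kN$-modules. Moreover, $\#\{i:s_i\ge j\}$ is the $j$th largest of the multiplicities of the $p$th roots of unity as eigenvalues of $\tilde g$.*

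*Proof.* A multiset of $p$th roots of unity is determined by its size and its sum. So the eigenvalues of the diagonalisable matrix $\tilde g$ form the multiset union of the sets $Z_{s_i}$.

By assumption 1 these sets are nested, because $Z_s\subset Z_{s+2}$ and $Z_p$ contains every $p$th root of unity. Order the roots as $z_1,\dots,z_p$ so that $Z_{s_i}=\{z_1,\dots,z_{s_i}\}$ for every $i$. Then $z_j$ has multiplicity $\#\{i:s_i\ge j\}$, which proves the last assertion.

The matrix $(\tilde g-z_1)\cdots(\tilde g-z_j)$ has nullity $\sum_i\min(j,s_i)$, and it reduces to $(g-1)^j$. Reduction cannot decrease nullity. Since $\ker(g-1)^j=\operatorname{Hom}_P(J_j,-)$, we obtain
$$\dim\operatorname{Hom}_P(J_j,M)\ \ge\ \sum_i\min(j,s_i)=\dim\operatorname{Hom}_P(J_j,\operatorname{gr}M)\qquad(1\le j\le p).$$

The functor $\operatorname{Hom}_P(J_j,-)$ is left exact. The inequality therefore forces it to be exact on each sequence
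$$0\to M_{l-1}\to M_l\to M_l/M_{l-1}\to0$$
of the filtration. Every $kP$-module is a direct sum of the $J_j$, so each of these sequences splits over $P$. Since $p\nmid[N:P]$, each splits over $N$. ∎

### Proof of Theorems A and C

The partition $(p^m,r)$ dominates every partition of $d$ with parts at most $p$. By Theorem D, $\nabla^\nu V$ is therefore non-projective exactly when $\ell(\nu)\le d$ and $\pi=(p^m,r)$. This is the condition that $\nu$ be balanced.

Now let $\nu$ be arbitrary. Iterating (6) gives a filtration of $M=\nabla^\nu V|_N$ with factors
$$\nabla^{\mu^0}\big(J_r(a_0)\big)\otimes\bigotimes_{i=1}^mF_{\mu^i/\mu^{i-1}}\big(J_p(a_i)\big).$$
There is one factor for each chain $\mu^0\subseteq\dots\subseteq\mu^m=\nu$ with $\ell(\mu^0)\le r$. By Proposition 5, the factor is projective unless the chain lies in $\mathcal T$.

Put $\xi=\varepsilon(\nu)\,\mathsf s_\gamma(Z_r)$. For $\mathbf t\in\mathcal T$, Lemma 1 and (5) give
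$$\mathsf s_{\mu^0}(Z_r)\prod_{i=1}^m(-1)^{\operatorname{inv}(\mu^i/\mu^{i-1})}=\xi. \tag{9}$$
In particular, the left side does not depend on $\mathbf t$.

Twisting the argument of a functor of degree $t$ by $\chi^a$ twists its value by $\chi^{at}$. Hence Propositions 3 and 5, together with (4) and (9), show that $X(\xi)$ exists if $\mathcal T\neq\varnothing$, and that
$$\operatorname{gr}M\simeq\bigoplus_{\mathbf t\in\mathcal T}X(\xi)\big(w(\mathbf t)\big). \tag{10}$$
Since $X(\xi)$ is pure, assumption 1 of Lemma 6 holds.

To verify assumption 2, put $g$ in Jordan form on $V$. Lift each block of size $s$ to the bidiagonal matrix with the elements of $Z_s$ on the diagonal and ones on the superdiagonal. Each lifted block has distinct $p$th roots of unity as its eigenvalues, so the resulting matrix $g_0$ satisfies $g_0^p=1$.

Schur functors take free modules to free modules and commute with base change [ABW]. Hence $\tilde g=\nabla^\nu(g_0)$ is a matrix over $\mathbb Z[\zeta]$ that lifts the action of $g$ on $M$, and $\tilde g^{\,p}=1$. By the branching rule for Schur functions, Lemma 1 and (9),
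$$\operatorname{tr}\tilde g=\mathsf s_\nu(Z_r,Z_p,\dots,Z_p)=|\mathcal T|\,\xi.$$
By (10) and $[p]=0$, this is the required trace.

Lemma 6 now gives $M\cong\operatorname{gr}M$. For balanced $\nu$, Lemma 2 gives the stated value of $|\mathcal T|$, which is positive. Write $X(\xi)=\bigoplus_s J_s^{\oplus b_s}$. By (5), these are the integers $b_s$ of Theorem A, and they are unique by §2. By (2), we have $J_s(w)\simeq\operatorname{Sym}^{pw+s-1}E|_N$. Restriction to $N$ detects $\simeq$, so (10) proves Theorem A.

For Theorem C, take $V=\operatorname{Sym}^{d-1}E$, on which $g$ has type $(p^m,r)$. The eigenvalues of $g_0$ are $\zeta^{d+1-2i}$ for $1\le i\le d$. A semistandard tableau with entry sum $\sigma$ therefore contributes the eigenvalue $\zeta^{(d+1)|\nu|-2\sigma}$ of $\tilde g$. So the eigenvalue multiplicities of $\tilde g$ are the numbers $K_i$, and Lemma 6 proves Theorem C for $\nabla^\nu$. The statement for $\Delta^\nu$ follows because duality preserves Jordan types. ∎

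## 7. Proof of Theorem B

We may assume that $\nu$ is balanced. By Theorem A, the number of non-projective indecomposable summands is $|\mathcal T|\sum_sb_s$.

We have $|\mathcal T|=1$ exactly when each $\nu^{(c)}$ consists of $n_c$ equal parts, possibly zero. This is condition 1. The bijection in Lemma 2 then gives the chain described in the theorem.

If there is a single non-projective summand, it corresponds to some $J_s(w(\mathbf t))$. It is irreducible exactly when $w(\mathbf t)=0$. It remains to show that $\sum_sb_s=1$ is equivalent to condition 2.

Both statements hold when $r\le1$, so let $r\ge2$. We have $R=\{\gamma_i+r-i:1\le i\le r\}$. By uniqueness of the $b_s$, their sum is $1$ if and only if
$$\prod_{c>c'\text{ in }R}[c-c']=\pm[s]\prod_{1\le i<j\le r}[j-i]\qquad\text{for some }1\le s\le\tfrac{p-1}2. \tag{11}$$

Up to sign, $[t]$ depends only on the class $\pm t$ modulo $p$. As in [T], we use the multiplicative independence of the cyclotomic units $[2],\dots,[\frac{p-1}2]$ [W, §8.1]. Insert the factor $[1]=1$ on the left of (11), so that both sides have equally many factors. Then (11) holds exactly when each class $\pm t$ occurs equally often on the two sides.

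Work in $\mathbb Z[q]/(q^p-1)$, with the involution $\bar q=q^{-1}$. Put
$$\langle t\rangle=q^t+q^{-t},\qquad f=\sum_{c\in R}q^c,\qquad f_0=1+q+\dots+q^{r-1}.$$
Then (11) is equivalent to
$$f\bar f-f_0\bar f_0=\langle s\rangle-\langle1\rangle. \tag{12}$$

The coefficient of $q$ in $f\bar f$ is $r$ minus the number of maximal arcs of $R$. So (12) forces $R$ to have one maximal arc if $s=1$, and two if $s\ge2$. If $R$ is an arc, then (12) does hold with $s=1$.

Suppose that $R$ has two maximal arcs, so that $p\ge5$. Let $\alpha_1,\dots,\alpha_4$ be the lengths of the maximal arcs of $R$ and its complement, in cyclic order, with $r=\alpha_1+\alpha_3$. After rotating $R$,
$$(1-q)f=1-q^{\alpha_1}+q^{\alpha_1+\alpha_2}-q^{\alpha_1+\alpha_2+\alpha_3}.$$

Both sides of (12) lie in the augmentation ideal. Multiplication by $(1-q)(1-q^{-1})$ is injective on this ideal, so (12) is equivalent to
$$\begin{aligned}\langle\alpha_1+\alpha_2\rangle+\langle\alpha_1+\alpha_3\rangle+\langle\alpha_2+\alpha_3\rangle&+2\langle1\rangle+\langle s-1\rangle+\langle s+1\rangle\\&=\sum_{i=1}^4\langle\alpha_i\rangle+2\langle s\rangle+\langle2\rangle.\end{aligned} \tag{13}$$

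Suppose (13) holds. The coefficient of $q$ on the left is at least $2$. Since $2\le s\le\frac{p-1}2$ and $\alpha_i\le p-3$, the coefficient of $q$ on the right is the number of $\alpha_i$ equal to $1$. So at least two of the arcs are singletons.

Conversely, suppose that the four lengths are $1,1,\alpha,\beta$ in some order, with $\alpha\le\beta$. Then $\alpha+\beta=p-2$. Take $s=\alpha+1$, so that $2\le s\le\frac{p-1}2$.

Because $\sum\alpha_i=p$, the first three terms of (13) correspond to the three ways of dividing the four lengths into two pairs. Their sum is therefore $\langle2\rangle+2\langle s\rangle$. Also $\langle\alpha\rangle=\langle s-1\rangle$ and $\langle\beta\rangle=\langle s+1\rangle$. Hence (13) holds. ∎
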